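\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Sp}{\Sigma^\infty_+}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:unstable}}
\newtheorem*{introB}{Corollary \ref{cor:strong}}
\newtheorem*{introC}{Theorem \ref{thm:stable}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Detecting isomorphisms in the strong shape category}
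\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of whether every shape equivalence of compact Hausdorff spaces is a strong shape equivalence, with no restriction on dimension. We show that a shape equivalence induces a weak equivalence on mapping spaces into any target built from suspensions and H-spaces by finitely many fibrations with simply connected fibers, over a base that is aspherical or has finite loop space. We also show that it induces an isomorphism in every twisted cohomology theory whose fibers are built from Morava K-theories, whatever the twisting. The proofs use compactness to confine an orbit to a finite subcomplex of a loop space, and then apply the James splitting or a polynomial identity. We do not settle the question for arbitrary targets.
\end{abstract}

\maketitle

\section{Introduction}

Let $f : X \to Y$ be a map of compact Hausdorff spaces. It is a \emph{shape equivalence} if $f^* : [Y,P] \to [X,P]$ is a bijection for every CW-complex $P$. It is a \emph{strong shape equivalence} if $f^* : \Map(Y,P) \to \Map(X,P)$ is a weak homotopy equivalence for every such $P$. These are the maps that become isomorphisms in the shape category and in the strong shape category, respectively~\cite{DN}. The question of whether the two notions agree dates from the early days of strong shape theory~\cite{EH,DS}.

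This is a case of the problem of detecting isomorphisms in the unpointed homotopy category. For a finite complex $W$ we have $[W,\Map(Y,P)] \cong [Y,P^W]$. So if $f$ is a shape equivalence, then no finite complex can distinguish $\Map(f,P)$ from an equivalence. Matumoto, Minami and Sugawara~\cite{MMS} found a map with this property which is not an equivalence, and Arlin and Christensen~\cite[Theorem~2.1]{AC} showed that no larger set of test spaces is enough either. Casacuberta and Rodr\'iguez~\cite{CR} showed that the difficulty disappears when the fundamental groups are nilpotent. However, when $Y$ is infinite-dimensional, the fundamental groups of $\Map(Y,P)$ need not be nilpotent, even for $P = S^2 \vee S^2$. For finite-dimensional compacta one has a Whitehead theorem, and we refer to~\cite[Section~1.D and Theorem~3.9]{Me} for that case. In infinite dimensions the Whitehead theorem fails~\cite{Ta}.

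We give two positive results in which $X$ and $Y$ are arbitrary. Their statements use the following terminology.

\begin{definition}\label{def:intro}
Let $P$ be a space of the homotopy type of a CW-complex.
\begin{enumerate}
\item A \emph{local system} on $P$ is a fibration $E \to P$, or equivalently a functor from $P$ to the $\infty$-category of spaces. Given $x : Z \to P$, we write $\Gamma(Z;E)$ for the set of vertical homotopy classes of lifts of $x$ to $E$.

\item For a local system $M$ of spectra on $P$, the \emph{twisted cohomology} of $Z$ is $H^i(Z;M) = \Gamma(Z;\Omega^\infty\Sigma^i M)$.

\item A spectrum is \emph{chromatic} if it lies in the localizing subcategory generated by $H\QQ$, the $H\F_p$ and the Morava K-theories $K(n)$, at all primes and heights.

\item A connected $P$ is \emph{elementary} if there are maps of connected spaces
\[
P = P_r \to P_{r-1} \to \cdots \to P_0
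\]
such that $\Omega P_0$ is homotopy equivalent to a discrete set or to a finite complex, and the homotopy fiber of each map is a simply connected H-space or the suspension of a connected space. In general, $P$ is elementary if its components are.
\end{enumerate}
\end{definition}

Spaces with finitely many non-zero homotopy groups are elementary. So are all suspensions and all complexes of dimension at most three, since their universal covers are suspensions of connected spaces. Other examples are classifying spaces of compact Lie groups, homogeneous spaces of simply connected compact Lie groups, and ordered configuration spaces of Euclidean spaces.

Our first result says that elementary targets see no difference between the two kinds of equivalence.

\begin{introA}
Let $f : X \to Y$ be a shape equivalence of compact Hausdorff spaces and let $P$ be elementary. Then $f^* : \Map(Y,P) \to \Map(X,P)$ is a weak homotopy equivalence. More generally, $f^* : \Gamma(Y;E) \to \Gamma(X;E)$ is a bijection for every map $Y \to P$ and every local system $E$ on $P$.
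\end{introA}

Since $E$ is arbitrary, the hypothesis can be moved from the target to the source:

\begin{introB}
If $Y$ is an inverse limit of elementary compact polyhedra, then every shape equivalence from a compact Hausdorff space to $Y$ is a strong shape equivalence.
\end{introB}

Our second result restricts the fibers of the local system instead of its base. A strong shape equivalence preserves all twisted cohomology. For a shape equivalence, the definition only says that each class on $X$ comes from $Y$ after applying an automorphism of the twisting.

\begin{introC}
Let $f : X \to Y$ be a shape equivalence of compact Hausdorff spaces, let $Y \to P$ be a map to any CW-complex, and let $M$ be a local system of chromatic spectra on $P$. Then $f^* : H^*(Y;M) \to H^*(X;M)$ is an isomorphism.
\end{introC}

All $H\Z$-modules and all $E(n)$-local spectra are chromatic, and no boundedness or finiteness is assumed of the fibers.

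Both proofs begin in Section~\ref{se:towers}, where we extract from $f$ a tower of finite complexes and a sequence of loops $c_1, c_2, \ldots$ in mapping spaces between its terms. The problem becomes that of showing that a sequence $c_m \cdots c_1 v$ stabilizes. The repeated conjugation used there is modeled on the analysis of homotopy idempotents by Freyd and Heller~\cite{FH}. Hastings and Heller~\cite{HH} control such idempotents by playing commuting loops against finite dimension. We instead use classes with coefficients in the path fibration, the analogue of cohomology with group ring coefficients. Such a class has compact support, and multiplying by it confines the whole sequence to one finite subcomplex of the fiber.

Over a Morava K-theory, this reduces the problem to one about matrices, which a polynomial identity solves. That is the shorter argument, and it is given in Section~\ref{se:stable}. In Section~\ref{se:unstable} we carry out an unstable version using a fixed number of suspensions, and then remove the suspensions.

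These results fall short of a full answer to the question. Each proof needs a projection of a suspended or linearized loop space which is adapted to the confining subcomplex. For a general finite complex $P$, we have such projections only after smashing with a field spectrum.

\section{Shape equivalences give rise to looped towers}\label{se:towers}

Apart from $X$ and $Y$, all spaces have the homotopy type of CW-complexes, and all constructions take place in the $\infty$-category of spaces. For a compact Hausdorff space $Y$, the functor $\Map(Y,-)$ preserves pullbacks and filtered colimits. In particular, every map from $Y$ to a space factors through a finite complex. We fix a shape equivalence $f : X \to Y$ for the rest of the paper.

Given $x : Z \to P$, the group $\pi_1(\Map(Z,P),x)$ acts on $\Gamma(Z;E)$ by transport. The action is natural in $Z$ and $E$, and two lifts are in the same orbit exactly when they are homotopic as maps $Z \to E$. If $LP \to P$ is the free loop fibration, then $\Gamma(Z;LP)$ is this group, acting on itself by conjugation. We will often use the following consequence of naturality: if $x$ factors as $Z \to Q \to P$, then loops in $\Map(Z,Q)$ fix every element pulled back from $\Gamma(Q;E)$.

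\begin{lemma}\label{lem:orbits}
For any $x : Y \to P$ and any local system $E$ on $P$, the map $f^* : \Gamma(Y;E) \to \Gamma(X;E)$ is injective, and its image meets every orbit.
\end{lemma}

\begin{proof}
A lift $w : X \to E$ of $xf$ is homotopic to $af$ for some $a : Y \to E$. The projection of $a$ to $P$ is homotopic to $x$, since this holds after composing with $f$. So we may take $a$ to be a lift of $x$, and then $f^*a$ is in the orbit of $w$.

Suppose that $f^*a = f^*a'$. Then $(a,a')f : X \to E \times_P E$ factors through the diagonal up to homotopy. Since $f$ is a shape equivalence, so does $(a,a')$. Thus $(a,a') = g \cdot (b,b)$ for some lift $b$ and some loop $g$, and so $a = a'$.
\end{proof}

It remains to prove surjectivity, and the following structure measures its failure.

\begin{definition}
A \emph{looped tower} is a sequence $Q_1 \leftarrow Q_2 \leftarrow \cdots$ of finite complexes, together with elements $c_j \in \pi_1 \Map(Q_{j+2},Q_j)$ for $j \geq 1$, based at the bonding maps. For a local system $E$ on $Q_1$, we put
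\[
\Gamma(E) = \colim_n \Gamma(Q_n;E) .
\]
An element of $\Gamma(E)$ is \emph{defined on $Q_n$} if it comes from $\Gamma(Q_n;E)$. For a local system $M$ of spectra, $\Gamma(M)$ means $\Gamma(\Omega^\infty M)$.
\end{definition}

Each $c_j$ acts on $\Gamma(E)$, and an element defined on $Q_n$ is fixed by $c_j$ for all $j \geq n$. Given a map $Q_1 \to P$, we pull back local systems from $P$ without changing their names, and we also write $c_j$ for the image of $c_j$ in the group $\Gamma(LP)$. This image is defined on $Q_{j+2}$, so $c_i$ and $c_j$ commute when $|i-j| \geq 2$. For $k \leq m$, put
\[
p_{k,m} = (c_m \cdots c_{k+1})\, c_k \,(c_m \cdots c_{k+1})^{-1} .
\]
In any set on which $\Gamma(LP)$ acts, we have
\begin{equation}\label{eq:p}
c_m \cdots c_k\, u = p_{k,m}\, u \quad \text{if $u$ is fixed by all $c_j$ with $j > k$.}
\end{equation}

\begin{prop}\label{prop:tower}
Let $x : Y \to P$ be a map, let $E$ be a local system on $P$, and let $w \in \Gamma(X;E)$. Then there are a looped tower, a map $Q_1 \to P$ and an element $v \in \Gamma(Q_2;E)$ with the following property. Put $v_0 = v$ and $v_m = c_m \cdots c_1 v$. If $v_m = v_{m-1}$ in $\Gamma(E)$ for some $m \geq 1$, then $w$ is in the image of $f^*$.
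\end{prop}

\begin{proof}
We construct the tower together with compatible maps $x_j : Y \to Q_j$ and loops $g_j \in \pi_1(\Map(X,Q_j), x_j f)$.

Factor $x$ through a map $x_1$ to a finite complex $Q_1$. By Lemma~\ref{lem:orbits}, applied over $Q_1$, there are $g_1$ and $a_0 \in \Gamma(Y;E)$ with $g_1 w = f^* a_0$. Factor $(x_1,a_0) : Y \to Q_1 \times_P E$ through a map $x_2$ to a finite complex $Q_2$. This defines the bonding map $Q_2 \to Q_1$ and the element $v$.

Suppose that $j \geq 2$ and that $x_j$ and $g_{j-1}$ have been chosen. Apply Lemma~\ref{lem:orbits} over $Q_j$ to the element $g_{j-1} \in \Gamma(X;LQ_{j-1})$. We obtain $g_j$ and $a_{j-1} \in \Gamma(Y;LQ_{j-1})$ with
\[
g_j\, g_{j-1}\, g_j^{-1} = f^* a_{j-1} .
\]
Factor $(x_j, a_{j-1}^{-1}) : Y \to Q_j \times_{Q_{j-1}} LQ_{j-1}$ through a map $x_{j+1}$ to a finite complex $Q_{j+1}$. This defines the next bonding map and the loop $c_{j-1}$.

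Now pull everything back to $X$, where $c_m = g_{m+1} g_m^{-1} g_{m+1}^{-1}$. Since $v_{m-1}$ is defined on $Q_{m+1}$, it is fixed by $g_{m+1}$. We have $v_0 = g_1 w$, and inductively
\[
v_m = g_{m+1} g_m^{-1} g_{m+1}^{-1} v_{m-1} = g_{m+1} g_m^{-1} v_{m-1} = g_{m+1} w .
\]
So if $v_m = v_{m-1}$, then $w = g_{m+1}^{-1} v_{m-1} = v_{m-1}$, which is pulled back from $Y$.
\end{proof}

\section{Shape equivalences preserve chromatic twisted cohomology}\label{se:stable}

In this section, we prove the stable result.

\begin{thm}\label{thm:stable}
Let $f : X \to Y$ be a shape equivalence of compact Hausdorff spaces, let $Y \to P$ be a map to any CW-complex, and let $M$ be a local system of chromatic spectra on $P$. Then $f^* : H^*(Y;M) \to H^*(X;M)$ is an isomorphism.
\end{thm}

Section~\ref{sse:paths} collects three observations, which are used again in Section~\ref{se:unstable}. The proof of the theorem is in Section~\ref{sse:fields}.

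\subsection{Path systems and confinement}\label{sse:paths}

For $b \in P$, the \emph{path system} $T = T_b$ is the local system of paths starting at $b$. If $E$ is a local system with fiber $F$ at $b$, then transport gives an equivalence of local systems
\begin{equation}\label{eq:untwist}
T \times E \simeq T \times F ,
\end{equation}
in which $F$ is constant. The same holds for pointed spaces and for spectra.

Suppose that $P$ is a finite complex of dimension $d$. Replace the inclusion of the $i$-skeleton by a fibration, and add a disjoint basepoint to each fiber. This gives pointed local systems
\begin{equation}\label{eq:skeleta}
{*} = L_{-1} \to L_0 \to \cdots \to L_d = S^0, \qquad L_i / L_{i-1} \simeq \bigvee_b S^i \wedge (T_b)_+ ,
\end{equation}
where $b$ runs over the centers of the $i$-cells.

\begin{lemma}\label{lem:confine}
Fix a looped tower and a CW-complex $F$. Let $\mathcal{M}$ be a functor from spaces to local systems on $Q_1$ that preserves filtered colimits, and let $\eta \in \Gamma(\mathcal{M}(F))$. Then there is a finite subcomplex $W \subseteq F$ such that the whole orbit of $\eta$ under the $c_j$ lies in the image of $\Gamma(\mathcal{M}(W))$.
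\end{lemma}

\begin{proof}
The element $\eta$ is defined on a finite complex, so it lies in the image for some $W$. This image is invariant, because $\mathcal{M}(W) \to \mathcal{M}(F)$ is a map of local systems on $Q_1$.
\end{proof}

We write $\Sym_n$ for the symmetric group.

\begin{lemma}\label{lem:survive}
Let $D_1, \ldots, D_n$ be endomorphisms of an abelian group, and let $\xi_0, \ldots, \xi_n$ be elements with $D_i \xi_{i-1} = \xi_i$ and $D_j \xi_{i-1} = 0$ for $j > i$. Then, for $\sigma \in \Sym_n$, the element $D_{\sigma(n)} \cdots D_{\sigma(1)} \xi_0$ is $\xi_n$ if $\sigma = \id$, and is zero otherwise.
\end{lemma}

\begin{proof}
If $i$ is least with $\sigma(i) \neq i$, then $\sigma(i) > i$, and $D_{\sigma(i)}$ is applied to $\xi_{i-1}$.
\end{proof}

\subsection{Coefficients in a field}\label{sse:fields}

Let $K$ be one of $H\QQ$, $H\F_p$ or $K(n)$. It is an $A_\infty$ ring spectrum~\cite{An}, and every $K$-module is a sum of shifts of $K$. For any space $\Phi$, the ring $K^*(\Phi)$ satisfies the identity
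\begin{equation}\label{eq:lie}
(ab - ba)c = c(ab - ba) .
\end{equation}
This is clear when the ring is graded commutative. In the remaining case, $K(n)$ at the prime $2$, we have $ab - ba = v_n\, \beta(a) \beta(b)$ for a $K_*$-linear derivation $\beta$ with $\beta^2 = 0$~\cite{Wu}. So $\beta$ kills $ab - ba$, which is therefore central.

The next proposition is the heart of the stable argument.

\begin{prop}\label{prop:field}
Fix a looped tower and a map $Q_1 \to P$. Let $T$ be a path system and $E$ any local system on $P$. Let $y \in \Gamma(\Sp T \otimes \Sigma^i K)$ be defined on $Q_{k+1}$, let $u \in \Gamma(E)$ be defined on $Q_{k+2}$, and put $u_m = c_m \cdots c_{k+1} u$ for $m \geq k$. Then, for some $m > k$,
\[
y \otimes u_m = y \otimes u_{m-1} \quad \text{in } \Gamma(\Sp(T \times E) \otimes \Sigma^i K) .
\]
\end{prop}

\begin{proof}
Let $F$ be the fiber of $E$ and put $V = \Sp F \otimes \Sigma^i K$. By~\eqref{eq:untwist}, the group in the statement is $\Gamma(\Sp T \otimes V)$. Let $\Phi_n = Q_n \times_P T$, and consider the ring
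\[
R = \colim_n \End_K(V)^0(\Phi_n) .
\]
An element of $R$ is an endomorphism of the constant system $V$ on some $\Phi_n$. Over $Q_n$, the system $\Sp T \otimes V$ is the left Kan extension of this constant system along $\Phi_n \to Q_n$. Thus $R$ acts on $\Gamma(\Sp T \otimes V)$.

Consider the automorphism of $T \times E$ which is the identity on $T$ and is transport around $c_j$ on $E$. It is a family of automorphisms of $F$ parametrized by $\Phi_{j+2}$. So it defines an element $C_j \in R$ with
\[
C_j(y \otimes a) = y \otimes c_j a \quad \text{for all } a \in \Gamma(E) .
\]

Since $y$ is fixed by $c_j$ for $j > k$, we have $y \otimes u_m = c_m \cdots c_{k+1}(y \otimes u)$. By Lemma~\ref{lem:confine}, all of these elements come from one finite subcomplex $W \subseteq F$. Choose a splitting $V \simeq V' \oplus V''$ of $K$-modules, with $V'$ of finite rank $r$, such that $\Sp W \otimes \Sigma^i K \to V$ factors through $V'$. Let $\Pi \in R$ be the projection onto $V'$. Then $\Pi$ fixes every $y \otimes u_m$.

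The ring $\Pi R \Pi$ is a subring of the ring of $r \times r$ matrices over $\colim_n K^*(\Phi_n)$. By Regev's theorem~\cite{Re}, a tensor product of two algebras over a field satisfies a polynomial identity if both factors do. So by~\eqref{eq:lie}, this matrix ring satisfies a polynomial identity over the prime field. After multilinearizing, relabeling and rescaling, the identity takes the form
\[
\sum_{\sigma \in \Sym_t} \alpha_\sigma\, X_{\sigma(t)} \cdots X_{\sigma(1)} = 0, \qquad \alpha_{\id} = 1 .
\]

Put $D_j = \Pi (C_{k+j} - 1) \Pi$. Put $\xi_0 = y \otimes u$ and $\xi_j = y \otimes u_{k+j} - y \otimes u_{k+j-1}$ for $j \geq 1$. The element $u_m$ is defined on $Q_{m+2}$, so it is fixed by $c_j$ for $j \geq m+2$. Since $\Pi$ fixes each $\xi_j$, the hypotheses of Lemma~\ref{lem:survive} hold. Substituting $D_j$ for $X_j$ and applying the result to $\xi_0$, we find that $\xi_t = 0$.
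\end{proof}

\begin{remark}
Two different actions appear in this proof. The operator $C_j$ moves only the second factor, and so it is given by a matrix of functions. The loop $c_j$ moves both factors, and so it preserves the image of $W$. The invariance of $y$ makes the two agree on the elements that matter.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume that $P$ is a finite complex. Let $\mathcal{L}$ be the class of local systems of spectra on $P$ for which $f^*$ is an isomorphism in all degrees. Twisted cohomology of a compact space has long exact sequences and commutes with sums, so $\mathcal{L}$ is a localizing subcategory.

We claim that $\mathcal{L}$ contains $\Sp T \otimes K$, for each path system $T$ and each $K$ as above. Injectivity follows from Lemma~\ref{lem:orbits}. For surjectivity, take a class $w$ of degree $i$ on $X$, and let $v$ be as in Proposition~\ref{prop:tower}. Apply Proposition~\ref{prop:field} with $k = 1$, $y = v$, $E = LP$ and $u = c_1$. It gives $v \otimes p_{1,m} = v \otimes p_{1,m-1}$ for some $m \geq 2$. Composing with the action map $T \times LP \to T$ and using~\eqref{eq:p}, we get $v_m = v_{m-1}$. This proves the claim.

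It follows that $\mathcal{L}$ contains $\Sp T \otimes Z$ for every chromatic spectrum $Z$. By~\eqref{eq:untwist} it contains each $\Sp T \otimes M$, and by~\eqref{eq:skeleta} it contains $M$.
\end{proof}

\section{Elementary spaces see shape equivalences as strong}\label{se:unstable}

We turn to the unstable result.

\begin{thm}\label{thm:unstable}
Let $f : X \to Y$ be a shape equivalence of compact Hausdorff spaces and let $P$ be elementary. Then $f^* : \Map(Y,P) \to \Map(X,P)$ is a weak homotopy equivalence. More generally, $f^* : \Gamma(Y;E) \to \Gamma(X;E)$ is a bijection for every map $Y \to P$ and every local system $E$ on $P$.
\end{thm}

\begin{cor}\label{cor:strong}
If $Y$ is an inverse limit of elementary compact polyhedra, then every shape equivalence from a compact Hausdorff space to $Y$ is a strong shape equivalence.
\end{cor}

\begin{proof}
Any map $x : Y \to P$ to a CW-complex factors up to homotopy through one of the polyhedra. Apply Theorem~\ref{thm:unstable} to the pullback of $P^{S^n} \to P$ to this polyhedron, noting that $\Gamma(Y;P^{S^n}) = \pi_n(\Map(Y,P),x)$.
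\end{proof}

In Section~\ref{sse:commutators}, we reduce the theorem to the vanishing of certain commutators, and treat aspherical targets. In Section~\ref{sse:suspensions}, we prove three general facts about suspensions. These are combined with confinement in Section~\ref{sse:fibration}, which completes the proof.

\subsection{Reducing to commutators}\label{sse:commutators}

Given a looped tower and a map $Q_1 \to P$, write $\Lambda = \Gamma(LP)$. With $[a,b] = aba^{-1}b^{-1}$, define elements of $\Lambda$ by
\[
d_{k,k} = c_k, \qquad d_{k,m} = [c_m, d_{k,m-1}] \quad \text{for } m > k .
\]

\begin{lemma}\label{lem:chain}
Let $\Lambda$ act by automorphisms on a group $N$, and let $u \in N$ be fixed by $c_j$ for all $j \geq l+2$. Put $u_m = c_m \cdots c_{l+1} \cdot u$ for $m \geq l$. Put $\delta_l = u$ and $\delta_m = u_m u_{m-1}^{-1}$ for $m > l$. Then $\delta_m$ is fixed by $c_j$ for $j \geq m+2$, and:
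\begin{enumerate}
\item $\delta_m = (c_m \cdot \delta_{m-1})\, \delta_{m-1}^{-1}$ for $m > l$.
\item $d_{k,m} = p_{k,m}\, p_{k,m-1}^{-1}$ for $m > k$.
\item $\delta_m = (d_{l+1,m} \cdot u_{m-1})\, u_{m-1}^{-1}$ for $m \geq l+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j \geq m+2$, the loop $c_j$ commutes with $c_{l+1}, \ldots, c_m$, so it fixes $u_m$ and $\delta_m$. Part (1) holds by definition for $m = l+1$. For larger $m$, we have $u_{m-1} = \delta_{m-1} u_{m-2}$. Since $c_m$ fixes $u_{m-2}$, this gives $u_m = (c_m \cdot \delta_{m-1}) u_{m-2}$, and (1) follows. Part (2) is (1) for $N = \Lambda$, $l = k$ and $u = c_k$. Finally, $u_m = p_{l+1,m} \cdot u$ for $m > l$ by~\eqref{eq:p}, so (3) follows from (2).
\end{proof}

By part (1), any tail $(\delta_m)_{m \geq l'}$ is the sequence associated to the element $\delta_{l'}$. In particular, part (3) shows that for $k \leq l \leq m-2$ there is a $g \in \Lambda$ with
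\begin{equation}\label{eq:split}
d_{k,m} = [\, d_{l+1,m},\ g\, d_{k,l}\, g^{-1} ] .
\end{equation}

\begin{definition}
A space $P$ is \emph{admissible} if, for every looped tower and every map $Q_1 \to P$, we have $d_{1,m} = 1$ for some $m$.
\end{definition}

Deleting the first terms of a looped tower gives another one. So if $P$ is admissible, then for each $k$ we have $d_{k,m} = 1$ for all large $m$. Also, the preimages of a component of $Q_1$ form a looped tower. Thus it suffices to check admissibility when $Q_1$ is connected, and a space is admissible if its components are.

\begin{prop}\label{prop:aspherical}
Every aspherical space $P$ is admissible.
\end{prop}

\begin{proof}
Here $LP \to P$ is equivalent to a covering space. Suppose that $d_{1,m} \neq 1$ for all $m$. The components of $Q_{m+2}$ on which $d_{1,m}$ is non-trivial form an inverse sequence of non-empty finite sets. Passing to a compatible choice of such components, we may assume that every $Q_n$ is connected. The $d_{1,m}$ remain non-trivial in $\Lambda$, since they are now non-trivial at every point.

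Let $T$ be a path system on $Q_1$. The constant system $H\QQ$ has $\Gamma(H\QQ) = \QQ$. So by~\eqref{eq:skeleta}, there is a non-zero $y \in \Gamma(\Sp T \otimes \Sigma^i H\QQ)$ for some $i$. Choose $k \geq 2$ such that $y$ is defined on $Q_{k+1}$. Proposition~\ref{prop:field}, applied over $Q_1$, gives $y \otimes p_{k,m} = y \otimes p_{k,m-1}$ for some $m > k$.

If the sections $p_{k,m}$ and $p_{k,m-1}$ were distinct, then their images would be distinct components of the covering of $Q_{m+2}$. Projecting onto the first of these would give $y = 0$. So they are equal, which means that $d_{k,m} = 1$. Then $d_{1,m} = 1$ by~\eqref{eq:split}, a contradiction.
\end{proof}

The rest of the section is devoted to the following inductive step.

\begin{prop}\label{prop:step}
Let $P \to B$ be a map of connected spaces with simply connected homotopy fiber, and suppose that $B$ is admissible. Then $P$ is admissible in each of the following cases.
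\begin{enumerate}
\item[(a)] The fiber is an H-space or the suspension of a connected space.
\item[(b)] $\Omega P$ is homotopy equivalent to a finite complex.
\end{enumerate}
\end{prop}

\subsection{Three facts about suspensions}\label{sse:suspensions}

We write $\gamma_s$ for the $s$th term of the lower central series of a group. The first lemma supplies the projection needed in case (a).

\begin{lemma}\label{lem:james}
Let $H$ be the loop space of a simply connected H-space or of the suspension of a connected space $Z$. Let $\iota : W \to H$ be a map from a finite complex. Then there are an integer $s$ and a self-map $\Pi$ of $\Sigma^2 H_+$ such that:
\begin{enumerate}
\item $\Pi \circ \Sigma^2 \iota_+ \simeq \Sigma^2 \iota_+$.
\item For any space $\Phi$ and any $a, b \in [\Phi,H]$ with $ab^{-1} \in \gamma_s [\Phi,H]$, we have $\Pi \circ \Sigma^2 a_+ \simeq \Pi \circ \Sigma^2 b_+$.
\end{enumerate}
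\end{lemma}

\begin{proof}
In the H-space case, the groups $[\Phi,H]$ are abelian, and we take $s = 2$ and $\Pi = \id$. In the other case, identify $H$ with the James monoid $JZ = \bigcup J_n Z$~\cite{Ja}. The assignment $a \mapsto \Sigma^2 a_+$ extends to an additive map
\[
\rho : \Z[\Phi,H] \to [\Sigma^2 \Phi_+, \Sigma^2 H_+]
\]
on the group ring, which is natural in $\Phi$.

Let $z_1, \ldots, z_i \in [Z^i,H]$ be the coordinates. The element $(z_1 - 1) \cdots (z_i - 1)$ vanishes when any coordinate is set to the basepoint. By the splitting of a suspended product, its image under $\rho$ factors through a map $\varphi_i : \Sigma^2 Z^{\wedge i} \to \Sigma^2 H_+$. The same construction can be made with target $\Sigma^2 (J_i Z)_+$, and then the composite to $\Sigma^2 (J_i Z / J_{i-1} Z) = \Sigma^2 Z^{\wedge i}$ is the identity. So the $\varphi_i$ give equivalences
\[
\bigvee_{0 \leq i \leq n} \Sigma^2 Z^{\wedge i} \simeq \Sigma^2 (J_n Z)_+
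\qquad \text{and} \qquad
\bigvee_{i \geq 0} \Sigma^2 Z^{\wedge i} \simeq \Sigma^2 H_+ .
\]
Choose $s \geq 1$ such that $\iota$ lands in $J_{s-1} Z$, and let $\Pi$ be the projection onto the summands with $i < s$. Then (1) holds.

In (2), the difference $a - b$ lies in the $s$th power of the augmentation ideal. So it suffices to show that $\Pi$ kills $\rho((a_1 - 1) \cdots (a_s - 1))$, in the universal case where $\Phi = H^s$ and the $a_t$ are the coordinates. Each $\varphi_i$ factors through $\Sigma^2 (\coprod_t Z^t)_+$, so the multiplication map $\coprod_t Z^t \to H$ has a section after applying $\Sigma^2 (-)_+$. Treating one factor at a time, we see that the same is true of its $s$th power. We may therefore assume that each $a_t$ is a product of coordinates $z$ of a power of $Z$. Then $a_t - 1$ is a sum of non-empty products of elements $z - 1$. Thus $(a_1 - 1) \cdots (a_s - 1)$ is a sum of products of at least $s$ such elements. The image under $\rho$ of each of these factors through some $\varphi_i$ with $i \geq s$, and so is killed by $\Pi$.
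\end{proof}

The second lemma supplies the identity needed in case (b). Its proof compares factorial with exponential growth, as in~\cite{Re}.

\begin{lemma}\label{lem:finite}
Let $W$ be a finite complex. Then there are $n \geq 1$, $e \geq 2$ and an element $\sum \alpha_\sigma \sigma \in \Z[\Sym_n]$ with $\alpha_{\id} = 1$ that induces a null self-map of $\Sigma^e (W^n)_+$.
\end{lemma}

\begin{proof}
Let $I_n$ be the kernel of $\Z[\Sym_n] \to \pi_0 \End(\Sp W^n)$, and fix a prime $p$. On finitely generated abelian groups, the rank $\dim_{\F_p} A/pA$ is subadditive in extensions, and does not increase on passing to subgroups or quotients. The rank of the $j$th stable stem is at most exponential in $j$. (See~\cite{Bu} for a much better bound.) The complex $W^n$ has exponentially many cells and its dimension is linear in $n$, so the rank of $\pi_0 \End(\Sp W^n)$ is at most exponential in $n$.

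For large $n$ this rank is less than $n!$, and so $I_n$ is not contained in $p\,\Z[\Sym_n]$. Being an ideal, $I_n$ then contains an element whose identity coefficient is prime to $p$. The identity coefficients of elements of $I_n$ form an ideal of $\Z$, and these ideals increase with $n$. Their union is contained in no $p\Z$, so it contains $1$. The resulting stably null map becomes null after finitely many suspensions.
\end{proof}

The last lemma replaces exactness in the stable category.

\begin{lemma}\label{lem:cofiber}
Let $A' \to A \to A''$ be a cofiber sequence of pointed local systems.
\begin{enumerate}
\item If $g : S \to A$ becomes null in $A''$, then $\Sigma g$ factors through $\Sigma A'$.
\item Let $\tau' : S^0 \to E'$ and $\tau'' : S^0 \to E''$ be maps such that $A' \wedge \tau'$ and $A'' \wedge \tau''$ are null. Then $A \wedge \tau' \wedge \tau''$ is null.
\end{enumerate}
\end{lemma}

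\begin{proof}
For (1), a null-homotopy gives a map from the Puppe sequence of $S \to *$ to that of $A \to A''$. This includes a map $\Sigma S \to \Sigma A'$ lifting $\Sigma g$, up to a reflection of $\Sigma S$. For (2), the map $A \wedge \tau'$ factors as $A \to A'' \to A \wedge E'$. Hence $A \wedge \tau' \wedge \tau''$ factors through $A'' \wedge \tau''$.
\end{proof}

\subsection{Passing through a fibration}\label{sse:fibration}

Fix $P \to B$ as in Proposition~\ref{prop:step}, a looped tower with $Q_1$ connected, and a map $Q_1 \to P$. Put $e = 2$ in case (a). In case (b), let $n$, $e$ and $\alpha_\sigma$ be given by Lemma~\ref{lem:finite} for $\Omega P$. Let $T$ be a path system on $Q_1$. Maps between local systems, and homotopies between them, are taken over a sufficiently late term of the tower.

Let $G$ be the local system on $P$ whose fiber at $b$ is the space of loops at $b$ in the homotopy fiber through $b$. We point it by the constant loops. Its fiber $H$ is connected. Putting $N = \Gamma(G)$, we have an exact sequence of groups
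\[
N \xrightarrow{\ \partial\ } \Lambda \longrightarrow \Gamma(LB) .
\]
The group $\Lambda$ acts on $N$, the map $\partial$ is equivariant, and $\partial a$ acts as conjugation by $a$.

\begin{lemma}\label{lem:lift}
For each $k$ there are $l > k$ and $u \in N$, defined on $Q_{l+2}$, such that the sequence of Lemma~\ref{lem:chain} satisfies $\partial \delta_m = d_{k,m}$ for all $m \geq l$. Moreover, for each $s$ we have $\delta_m \in \gamma_s N$ for all large $m$.
\end{lemma}

\begin{proof}
Since $B$ is admissible, $d_{k,l_0}$ lifts to $N$ for some $l_0 > k$. Apply the operations $a \mapsto (c_m \cdot a) a^{-1}$ to this lift for $m = l_0 + 1, \ldots, l$. The result $u$ lifts $d_{k,l}$, and it is defined on $Q_{l+2}$ once $l$ is large. The first claim now follows from Lemma~\ref{lem:chain}~(1).

Suppose that $\delta_{l'} \in \gamma_s N$. For all large $m$ we have $d_{l'+1,m} = \partial a$ for some $a \in N$. Lemma~\ref{lem:chain}~(3), applied to $\delta_{l'}$, then gives $\delta_m = [a, g \cdot \delta_{l'}]$ with $g \in \Lambda$. So $\delta_m \in \gamma_{s+1} N$, and the second claim follows by induction.
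\end{proof}

For $k < m$, a \emph{block} on the interval $[k,m]$ is an element $\delta \in N$ with $\partial \delta = d_{k,m}$. We regard it as a pointed map $S^0 \to G$. The following is the unstable counterpart of Proposition~\ref{prop:field}.

\begin{lemma}\label{lem:layer}
Let $A$ be a pointed local system on $Q_1$, and let $y : S^h \to A \wedge T_+$ be defined on $Q_k$. Then there is a block $\delta$ on some interval $[k,m]$ such that $\Sigma^e (y \wedge \delta)$ is null.
\end{lemma}

\begin{proof}
Take $l$ and $u$ as in Lemma~\ref{lem:lift}, with associated sequences $u_m$ and $\delta_m$. For $a \in N$, use~\eqref{eq:untwist} to define
\[
y[a] = \Sigma^e (y \wedge a_+) : S^{h+e} \to A \wedge T_+ \wedge \Sigma^e G_+ \simeq A \wedge T_+ \wedge \Sigma^e H_+ .
\]
It is enough to show that $y[u_m] = y[u_{m-1}]$ for some $m > l$. Indeed, compose with the pointed map $G_+ \to G$ given by right multiplication by $u_{m-1}^{-1}$. The left side becomes $\Sigma^e (y \wedge \delta_m)$, and the right side becomes null.

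Let $\Phi$ be the total space of $T$ over a late term of the tower. A class $\theta \in [\Sigma^e \Phi_+, \Sigma^e H_+]$ is the same as a map from $\Sigma^e T_+$ to the constant system $\Sigma^e H_+$. Let $y\langle\theta\rangle$ be the composite
\[
S^{h+e} \xrightarrow{\Sigma^e y} A \wedge \Sigma^e T_+ \xrightarrow{\ \Delta\ } A \wedge T_+ \wedge \Sigma^e T_+ \xrightarrow{\ \theta\ } A \wedge T_+ \wedge \Sigma^e H_+ .
\]
This is additive in $\theta$, since the first two maps are $e$-fold suspensions. Under~\eqref{eq:untwist}, a section $a$ of $G$ becomes a map $\tilde a : \Phi \to H$. The assignment $a \mapsto \tilde a$ is a homomorphism, and $y[a] = y\langle \Sigma^e \tilde a_+ \rangle$.

Consider case (a). Since $y$ is fixed by $c_j$ for $j > l$, the elements $y[u_m]$ lie in one orbit. By Lemma~\ref{lem:confine}, they all come from one finite subcomplex $W \subseteq H$. Take $s$ and $\Pi$ as in Lemma~\ref{lem:james}. By part (1) of that lemma,
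\[
y[u_m] = \Pi \circ y[u_m] = y\langle \Pi \circ \Sigma^2 (\tilde u_m)_+ \rangle .
\]
For large $m$ we have $u_m u_{m-1}^{-1} \in \gamma_s N$, and this relation holds over a finite term of the tower. So part (2) gives $y[u_m] = y[u_{m-1}]$.

Now consider case (b). Extend $y[-]$ additively to $\Z[N]$. Elements $g_1, \ldots, g_n \in \Lambda$ and $a \in N$ give a map $\Phi \to (\Omega P)^n \times H$. The map $\Phi \to H$ corresponding to $g_{\sigma(n)} \cdots g_{\sigma(1)} \cdot a$ is obtained from it by permuting the first $n$ factors and then letting them act on the last. So Lemma~\ref{lem:finite} gives
\[
y\Big[ \sum_\sigma \alpha_\sigma\, g_{\sigma(n)} \cdots g_{\sigma(1)} \cdot a \Big] = 0 .
\]
By multilinearity, this also holds for $g_j \in \Z[\Lambda]$. Take $g_j = c_{l+j} - 1$ and $a = u$. By Lemma~\ref{lem:survive}, with $\xi_0 = u$ and $\xi_j = u_{l+j} - u_{l+j-1}$, the sum is $u_{l+n} - u_{l+n-1}$.
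\end{proof}

A \emph{word} is a smash product $\delta^1 \wedge \cdots \wedge \delta^t : S^0 \to G^{\wedge t}$ of blocks on disjoint intervals, in increasing order. The empty word is the identity of $S^0$. Put $d = \dim Q_1$ and $D = (e+1)(d+1)$. It is essential in the next lemma that $D$ does not depend on $k$.

\begin{lemma}\label{lem:word}
For each $k$ there is a word $\tau$, all of whose intervals lie beyond $k$, such that $\Sigma^D \tau$ is null.
\end{lemma}

\begin{proof}
We use the filtration~\eqref{eq:skeleta} for $Q_1$. By descending induction on $i$, we find a word $\tau : S^0 \to G^{\wedge t}$ beyond $k$ such that $\Sigma^h \tau$ lifts to a map
\[
\tilde\tau : S^h \to \Sigma^h G^{\wedge t} \wedge L_i, \qquad h = (e+1)(d-i) .
\]
For $i = d$, we take the empty word. Given $\tilde\tau$, let $y$ be its composite with the projection to $\Sigma^h G^{\wedge t} \wedge (L_i / L_{i-1})$. Since $Q_1$ is connected, this target has the form $A \wedge T_+$. Choose $k'$ beyond $k$ and the intervals of $\tau$, such that $y$ is defined on $Q_{k'}$. Lemma~\ref{lem:layer} gives a block $\delta$ starting at $k'$ with $\Sigma^e (y \wedge \delta)$ null. By Lemma~\ref{lem:cofiber}~(1), $\Sigma^{e+1} (\tilde\tau \wedge \delta)$ lifts from $L_i$ to $L_{i-1}$. So the word $\tau \wedge \delta$ completes the inductive step. The case $i = -1$ is the statement of the lemma.
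\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We first find a word which is null without being suspended. Using Lemma~\ref{lem:lift}, choose a word $\tau_0$ with $D$ blocks, the first starting at $1$. Say that it is defined on $Q_k$. The fibers of $G^{\wedge D}$ are $(D-1)$-connected, so $\tau_0$ is null over the $(D-1)$-skeleton of $Q_k$. Thus it factors as
\[
S^0 \to C \to G^{\wedge D},
\]
where $C = S^0 / L_{D-1}$ is formed using the filtration~\eqref{eq:skeleta} for $Q_k$. The system $C$ has a finite filtration whose quotients $C_1, \ldots, C_r$ are $D$-fold suspensions, and this remains so over later terms of the tower.

By Lemma~\ref{lem:word}, we can choose successive words $\tau_1, \ldots, \tau_r$ beyond $\tau_0$ with each $\Sigma^D \tau_i$ null. Then each $C_i \wedge \tau_i$ is null. By Lemma~\ref{lem:cofiber}~(2), so is $C \wedge \tau_1 \wedge \cdots \wedge \tau_r$. Hence the word $\tau = \tau_0 \wedge \tau_1 \wedge \cdots \wedge \tau_r$ is null.

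Let the intervals of $\tau$ be $[k_1,m_1], \ldots, [k_t,m_t]$, so that $k_1 = 1$. Applying $G \to LP$ in each factor, we see that
\[
d_{k_1,m_1} \wedge \cdots \wedge d_{k_t,m_t} : S^0 \to (LP)^{\wedge t}
\]
is null. Commutation with $c_j$ is a pointed self-map of $LP$, so this remains true when the $m_i$ are increased. We may thus assume that $m_i = k_{i+1} - 1$ for $i < t$. By~\eqref{eq:split}, $d_{1,m_{i+1}}$ is the commutator of $d_{k_{i+1},m_{i+1}}$ with a conjugate of $d_{1,m_i}$. Conjugation is a pointed self-map of $LP$, and the commutator defines a pointed map $LP \wedge LP \to LP$. Therefore $d_{1,m_t}$ factors through the null map displayed above, and so $d_{1,m_t} = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
We first check that $P$ is admissible, and for this we may assume that it is connected. If $\Omega P_0$ is discrete, then $P_0$ is admissible by Proposition~\ref{prop:aspherical}. If $\Omega P_0$ is finite, we apply in addition Proposition~\ref{prop:step}~(b) to the map $P_0 \to B\pi_1 P_0$. Proposition~\ref{prop:step}~(a) then shows that each $P_i$ is admissible.

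The map $f^* : \Gamma(Y;E) \to \Gamma(X;E)$ is injective by Lemma~\ref{lem:orbits}. Given $w \in \Gamma(X;E)$, take a looped tower and an element $v$ as in Proposition~\ref{prop:tower}. For large $m$ we have $d_{1,m} = 1$, that is, $p_{1,m} = p_{1,m-1}$. By~\eqref{eq:p}, this gives $v_m = v_{m-1}$, so $w$ is in the image of $f^*$.

Finally, $\Map(f,P)$ is a bijection on components because $f$ is a shape equivalence. Taking $E = P^{S^n}$ shows that it is an isomorphism on $\pi_n$ at every basepoint.
\end{proof}

\end{document}
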